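\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\g}{\mathcal{G}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Line}{\operatorname{Line}}
\newcommand{\QLine}{\operatorname{QLine}}
\newcommand{\Lg}{L\mathfrak{g}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Pre-quantization of Loop Group Spaces by Parallel Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof that the pre-quantizations of a
quasi-Hamiltonian $G$-space correspond one-to-one to those of the associated
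Hamiltonian loop group space. The proof covers every compact, simple, simply
connected group at every positive integer level, and uses no model of the
basic gerbe.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-Hamiltonian $G$-spaces were introduced in \cite{AMM}, where the compact
ones are shown to be equivalent to Hamiltonian $LG$-spaces with proper moment
map. Shahbazi defined their pre-quantization in terms of relative gerbes, and
proved that this equivalence extends to pre-quantizations
\cite[Theorem 7.1]{Sh}. The aim of this paper is to derive her theorem from the
fact that a flat line bundle with trivial holonomy has a parallel section.

The proof in \cite{Sh} builds the basic gerbe from the Weyl alcove, and then
builds an $\wh{LG}$-equivariant trivialization of its pull-back to $\Lg^*$ from
slices and coadjoint orbits. These constructions require the vertices of the
alcove to be weights. Laurent-Gengoux and Xu \cite{LX} obtain an equivalence
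from Morita invariance for central extensions of groupoids. Krepski treats
pre-quantizations as integral cohomology classes in \cite[Appendix A]{Kr1}. In
\cite{Kr2} he uses equivariant Dixmier--Douady bundles and differential
characters, and also covers groups that are not simply connected. One can also
work with the lifting gerbe of $\Lg^*\to G$ \cite{Mu}, after computing its
connection and curving \cite{Go} and identifying it with the given gerbe.

The argument below needs none of these constructions. The loop group space
$\wt M$ fibres over the quasi-Hamiltonian space $M$, and the fibre $\Omega G$
is simply connected. Hence trivializations of a gerbe with a prescribed 2-form
are the same on $M$ and on $\wt M$. On $\wt M$ the gerbe is pulled back from a
vector space, so its trivializations are ordinary line bundles. This is already
the correspondence. No group action enters its construction, because the
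actions on both sides can be recovered afterwards, uniquely, by parallel
transport.

The formula for the correspondence is Shahbazi's, and the tools are classical.
The use of line bundles with prescribed curvature on the fibres of a path
fibration goes back to Brylinski's construction of gerbes on 2-connected
manifolds \cite{Br}; see also \cite{Mu}. The lifting of actions is due to
Kostant \cite{Ko}, with an infinite-dimensional version in \cite{NV}, and
parallel sections are used to define products in \cite{WX}. What is offered
here is the observation that these tools suffice. They are proved below in the
form needed.

Section 2 fixes notation for gerbes. Section 3 contains the lemma on flat
bundles and its two consequences, descent and lifting. Section 4 treats the
holonomy map, and Section 5 treats quasi-Hamiltonian spaces. The equivalence
theorem is proved in Section 6.

\section{Review of Gerbes and Quasi-Line Bundles}

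\subsection{Line Bundles}
Manifolds are smooth Banach manifolds. A \emph{line bundle} is always Hermitian
and equipped with a unitary connection, and isomorphisms preserve both
structures. Put $\curv=\frac{1}{2\pi i}\nabla^2$. For a real 1-form $\alpha$,
let $P[\alpha]$ be the line bundle $P$ with connection $\nabla+2\pi i\alpha$.
Its curvature is $\curv P+d\alpha$. Write $\Line(N,\sigma)$ for the category of
line bundles over $N$ with curvature $\sigma$, and their isomorphisms.

\subsection{Gerbes}
We use the notation of bundle gerbes \cite{Mu,Me}. For a surjective submersion
$\pi:Y\to N$, let $Y^{[n]}$ be the $n$-fold fibre product. The gerbes of
\cite{Hi,Sh} are the case where $Y$ is the disjoint union of the members of an
open cover.

\begin{defn}
A \emph{gerbe with connection} $\g$ on $N$ consists of a surjective submersion
$\pi:Y\to N$, a line bundle $L\to Y^{[2]}$, an associative isomorphism
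$L_{xy}\otimes L_{yz}\to L_{xz}$ over $Y^{[3]}$, and a 2-form $F$ on $Y$ with
$\curv L=\pr_2^*F-\pr_1^*F$. Its \emph{curvature} is the 3-form $\eta$ on $N$
with $\pi^*\eta=dF$.
\end{defn}

\begin{defn}
A \emph{quasi-line bundle} for $\g$ is a line bundle $E\to Y$ with an
isomorphism $\psi:E_x\otimes L_{xy}\to E_y$ over $Y^{[2]}$, which is associative
with the product of $L$ over $Y^{[3]}$. Its \emph{error 2-form} is the 2-form
$\nu$ on $N$ with
\[
\pi^*\nu=F-\curv E .
\]
\end{defn}

Note that $d\nu=\eta$. Write $\QLine(\g,\nu)$ for the category of quasi-line
bundles with error 2-form $\nu$, and isomorphisms commuting with $\psi$. The
following is standard \cite{Hi}.

\begin{lem}\label{difference}
If $S\in\QLine(\g,\nu_0)$, then $E\mapsto S\otimes E^{-1}$ defines an
equivalence $\QLine(\g,\nu)\simeq\Line(N,\nu-\nu_0)$.
\end{lem}

\begin{proof}
The two factors of $L$ cancel, leaving isomorphisms
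$(S\otimes E^{-1})_x\to(S\otimes E^{-1})_y$ over $Y^{[2]}$ that satisfy the
cocycle condition. Gluing along local sections of $\pi$ gives a line bundle
over $N$, with curvature $\nu-\nu_0$. The inverse functor is
$P\mapsto S\otimes\pi^*P^{-1}$.
\end{proof}

\section{Two Uses of Parallel Transport}

\begin{lem}\label{flat}
Let $Z$ be connected and $z_0\in Z$. Let $H\to Z\times X$ be a flat line bundle
with trivial holonomy on each slice $Z\times\{x\}$. Then every parallel unit
section over $\{z_0\}\times X$ extends uniquely to a parallel unit section of
$H$.
\end{lem}

\begin{proof}
We may assume that $X$ is connected. The holonomy of $H$ is a character of
$\pi_1(Z)\times\pi_1(X)$. It is trivial on the first factor by hypothesis, and
on the second because of the given section. Parallel transport from a point of
$\{z_0\}\times X$ therefore defines the extension.
\end{proof}

\subsection{Descent}

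\begin{prop}\label{descent}
Let $p:\wt N\to N$ be a locally trivial bundle with connected, simply connected
fibre $Z$. For all 2-forms $\sigma,\nu$ and every gerbe with connection $\g$ on
$N$, pull-back gives equivalences
\begin{enumerate}
\item[(a)] $\Line(N,\sigma)\simeq\Line(\wt N,p^*\sigma)$;
\item[(b)] $\QLine(\g,\nu)\simeq\QLine(p^*\g,p^*\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) An isomorphism $p^*P\to p^*P'$ is a parallel unit section of
$p^*\Hom(P,P')$, so it is constant on the connected fibres. Since $p$ has local
sections, it is the pull-back of a unique isomorphism $P\to P'$.

Now let $\wt P$ have curvature $p^*\sigma$. Over an open set $U$ with
$p^{-1}(U)\cong Z\times U$, let $P_U$ be the restriction of $\wt P$ to
$\{z_0\}\times U$. The bundle $\Hom(p^*P_U,\wt P)$ is flat, so Lemma~\ref{flat}
extends the identity of $P_U$ to an isomorphism $p^*P_U\cong\wt P$ over
$p^{-1}(U)$. On overlaps, the isomorphisms $p^*P_U\cong\wt P\cong p^*P_{U'}$
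descend by the previous paragraph, and satisfy the cocycle condition. Thus the
$P_U$ glue to a line bundle $P$ with curvature $\sigma$ and $p^*P\cong\wt P$.

(b) The gerbe $p^*\g$ is defined on $\wt Y=Y\times_N\wt N$, and each map
$\wt Y^{[n]}\to Y^{[n]}$ is again a bundle with fibre $Z$. If
$\wt E\in\QLine(p^*\g,p^*\nu)$, then $\curv\wt E$ is the pull-back of
$F-\pi^*\nu$. By (a) for $n=1$, $\wt E$ descends to a line bundle $E\to Y$ with
curvature $F-\pi^*\nu$. By (a) for $n=2$, its isomorphism $\psi$ descends.
Associativity holds over $Y^{[3]}$ because it holds over $\wt Y^{[3]}$. In the
same way, an isomorphism between pull-backs of quasi-line bundles descends
uniquely and commutes with $\psi$.
\end{proof}

\subsection{Lifting}
Let $K$ be a connected, simply connected Lie group with
$[\mathfrak k,\mathfrak k]=\mathfrak k$. Let $\wh K$ be a central extension of
$K$ by $U(1)$, and let $c\in\wh{\mathfrak k}$ be the central element with
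$\exp(tc)=e^{2\pi it}$. Suppose that $K$ acts on $X$, and put
$\xi_X(x)=\frac{d}{dt}\big|_{t=0}\exp(t\xi)\cdot x$. A \emph{lift} to a line
bundle $P\to X$ is a smooth action of $\wh K$ by automorphisms of $P$, covering
the action on $X$, in which $U(1)$ acts with weight one.

\begin{prop}\label{lifting}
\begin{enumerate}
\item[(a)] A line bundle over $X$ has at most one lift. Consequently, every
isomorphism between line bundles with lifts is equivariant.
\item[(b)] Suppose that $\sigma=\curv P$ is invariant, and that there is a
smooth equivariant map $\Phi:X\to\wh{\mathfrak k}^*$ with
$\iota(\xi_X)\sigma+d\langle\Phi,\xi\rangle=0$ and $\langle\Phi,c\rangle=1$.
Then $P$ has a lift, and it satisfies Kostant's formula
\begin{equation}\label{kostant}
\frac{\nabla}{dt}\Big|_{t=0}\exp(t\xi)\cdot u=2\pi i\langle\Phi(x),\xi\rangle\,u,
\qquad u\in P_x .
\end{equation}
\end{enumerate}
\end{prop}

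\begin{proof}
(a) Two lifts differ by a smooth function $K\times X\to U(1)$, which is locally
constant in $X$ since both preserve the connection. On each component of $X$ it
is therefore a character of $K$. Its differential vanishes on
$[\mathfrak k,\mathfrak k]=\mathfrak k$, so it is trivial.

(b) Let $a,\pr:\wh K\times X\to X$ be the action and the projection, and let
$\theta^L$ be the left Maurer--Cartan form of $\wh K$. Put
$\lambda=\langle\Phi,\theta^L\rangle\in\Omega^1(\wh K\times X)$. Then
\[
a^*\sigma-\pr^*\sigma=d\lambda .
\]
Indeed, in the left trivialization of $T\wh K$, the map $a$ sends a tangent
vector $(\xi,v)$ at $(g,x)$ to $g_*(\xi_X+v)$. By the hypotheses on $\sigma$ and
$\Phi$, both sides take on $(\xi,v),(\zeta,w)$ the value
\[
\langle d\Phi(v),\zeta\rangle-\langle d\Phi(w),\xi\rangle
-\langle\Phi,[\xi,\zeta]\rangle .
\]
Hence $H=\Hom(\pr^*P,a^*P)[-\lambda]$ is flat. Since $K$ is simply connected,
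the central circle generates $\pi_1(\wh K)$. Along $t\mapsto(\exp(tc),x)$ we
have $\lambda=dt$, so $e^{2\pi it}\,\mathrm{id}$ is a parallel section, and the
holonomy is trivial. By Lemma~\ref{flat}, the identity over $\{1\}\times X$
extends to a parallel unit section of $H$. This is a smooth family of unitary
maps $\rho(g,x):P_x\to P_{gx}$ with
\[
\nabla\rho=2\pi i\,\lambda\,\rho ,
\]
where $\nabla$ is the connection of $\Hom(\pr^*P,a^*P)$. In the $X$-directions
this equation says that $\rho(g,\cdot)$ preserves the connection. At $g=1$ it
gives \eqref{kostant}, and on the central circle it gives weight one.

Finally, fix $h\in\wh K$ and $x\in X$. Right translation by $h$ pulls
$\theta^L$ back to $\Ad_{h^{-1}}\theta^L$, and $\Phi$ is equivariant. So, as
functions of $g$, both $\rho(gh,x)$ and $\rho(g,hx)\rho(h,x)$ solve
$\nabla f=2\pi i\langle\Phi(hx),\theta^L\rangle f$. They agree at $g=1$, hence
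everywhere. Thus $\rho$ is an action.
\end{proof}

\section{A Relative Gerbe for the Holonomy Map}

From now on, $G$ is compact, simple and simply connected, and $B$ is the
invariant inner product on $\mathfrak g$ at a positive integer level $k$. Put
$\eta=\frac1{12}B(\theta^L,[\theta^L,\theta^L])$. Fix \emph{any} gerbe with
connection $\g=(Y,L,F)$ on $G$ with curvature $\eta$.

Let $LG$ be the group of loops of a fixed Sobolev class $s\geq1$. Let $\Lg^*$
be the separable Hilbert space of $\mathfrak g$-valued 1-forms on $S^1$ of
class $s-1$, with the gauge action $g\cdot A=\Ad_gA-g^*\theta^R$ and the
pairing $\langle A,\xi\rangle=\int_{S^1}B(A,\xi)$. We use the following
background facts.

\begin{enumerate}
\item[(i)] Since $\pi_1(G)=\pi_2(G)=0$, the based loop group $\Omega G$ and
$LG\cong G\ltimes\Omega G$ are connected and simply connected. Since
$[\mathfrak g,\mathfrak g]=\mathfrak g$, also $[\Lg,\Lg]=\Lg$.
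\item[(ii)] The cocycle $\int_{S^1}B(d\xi,\zeta)$ integrates to the level $k$
central extension $\wh{LG}$. Its coadjoint action on $\Lg^*\times\{1\}$ is the
gauge action \cite[Chapter 4]{PS}.
\item[(iii)] The holonomy map $\Hol:\Lg^*\to G$ is a principal
$\Omega G$-bundle, and $\Hol(g\cdot A)=\Ad_{g(0)}\Hol(A)$. There is an
invariant 2-form $\varpi$ on $\Lg^*$ with $d\varpi=\Hol^*\eta$ and
\[
\iota(\xi_{\Lg^*})\varpi
=d\langle A,\xi\rangle-\tfrac12\Hol^*B(\theta^L+\theta^R,\xi(0))
\]
\cite[Section 8]{AMM}.
\end{enumerate}
Our 2-forms are the negatives of those in \cite{AMM}.

The next statement is the Poincar\'e lemma for gerbes. We include the usual
argument \cite{Mu,St}, which only uses that $\Lg^*$ is a vector space with
smooth partitions of unity.

\begin{lem}\label{poincare}
The gerbe $\Hol^*\g$ has a quasi-line bundle $S$ with error 2-form $\varpi$,
unique up to isomorphism.
\end{lem}

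\begin{proof}
In this proof, $\pi$ and $L$ refer to $\Hol^*\g$. Cover $\Lg^*$ by open balls
$U_a$ carrying sections $s_a$ of $\pi$. All intersections are convex, so the
bundles $(s_a,s_b)^*L$ have unit sections $u_{ab}$. The functions
$u_{ab}u_{bc}/u_{ac}$ form a \v Cech 2-cocycle with values in the sheaf
$\underline{U(1)}$. For this good cover, the exponential sequence gives
$\check H^2(\underline{U(1)})\cong H^3(\Lg^*,\mathbb Z)=0$. We may therefore
arrange that $u_{ab}u_{bc}=u_{ac}$.

Write $\nabla u_{ab}=2\pi i\,\alpha_{ab}u_{ab}$. Then
$\alpha_{ab}+\alpha_{bc}=\alpha_{ac}$, so a partition of unity gives
$\alpha_{ab}=\alpha_b-\alpha_a$. Over $\pi^{-1}(U_a)$, put
\[
S_a=\big((s_a\circ\pi,\mathrm{id})^*L\big)[\pi^*\alpha_a].
\]
Left multiplication by $u_{ab}$ is an isomorphism $S_b\to S_a$, and these
isomorphisms glue the $S_a$ to a line bundle $S'$. Right multiplication by $L$
makes $S'$ a quasi-line bundle. Its error 2-form $\nu$ satisfies
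$d\nu=\Hol^*\eta=d\varpi$, so $\nu-\varpi=d\beta$ for some 1-form $\beta$. Take
$S=S'[\pi^*\beta]$.

By Lemma~\ref{difference}, two choices of $S$ differ by a flat line bundle over
$\Lg^*$, and such a bundle is trivial.
\end{proof}

\section{Quasi-Hamiltonian $G$-Spaces and Their Pre-quantization}

A \emph{quasi-Hamiltonian $G$-space} $(M,\omega,\Psi)$ is a $G$-manifold with an
invariant 2-form $\omega$ and an equivariant map $\Psi:M\to G$ such that
\[
d\omega=\Psi^*\eta,\qquad
\iota(\xi_M)\omega=-\tfrac12\Psi^*B(\theta^L+\theta^R,\xi),
\]
and $\ker\omega_m=\{\xi_M(m):\Ad_{\Psi(m)}\xi=-\xi\}$ for all $m\in M$.

\begin{defn}[{\cite[Definition 6.1]{Sh}}]
A \emph{pre-quantization} of $(M,\omega,\Psi)$ is a relative gerbe with
connection $(E,\g)$ for $\Psi$ with relative curvature $(\omega,\eta)$. In
other words, it is an object $E$ of $\QLine(\Psi^*\g,\omega)$.
\end{defn}

Call $\g$ \emph{equivariant} if the conjugation action is lifted to $Y$ and
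$L$, preserving the connection, the product and $F$. Such gerbes exist at every
level \cite{Me}. In that case, a pre-quantization is \emph{equivariant} if the
action is lifted to $E$, preserving the connection and $\psi$. This turns out
to be no extra data; compare the cohomological statement in
\cite[Section 3]{Kr1}.

\begin{prop}\label{equivariant}
If $\g$ is equivariant, then every pre-quantization of $M$ is equivariant in
exactly one way, and every isomorphism of pre-quantizations is equivariant.
\end{prop}

\begin{proof}
The curvature $\sigma$ of $E$ is the difference of the pull-backs of $F$ and
$\omega$ to $X=\Psi^*Y$. It is closed and invariant, so
$\iota([\xi,\zeta]_X)\sigma=d\big(\sigma(\xi_X,\zeta_X)\big)$. Choose an
equivariant linear right inverse $\xi\mapsto\sum_j\xi_j\wedge\zeta_j$ of the
bracket $\wedge^2\mathfrak g\to\mathfrak g$. Then
$\langle\Phi,\xi\rangle=-\sum_j\sigma((\xi_j)_X,(\zeta_j)_X)$ defines an
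equivariant moment map for $\sigma$. Proposition~\ref{lifting}, with
$\wh K=G\times U(1)$ and moment map $(\Phi,1)$, gives a unique lift of the
$G$-action to $E$. By part (a) of that proposition, $\psi$ and all isomorphisms
are equivariant.
\end{proof}

\section{The Equivalence with Hamiltonian Loop Group Spaces}

The Hamiltonian $LG$-space corresponding to $(M,\omega,\Psi)$ is the fibre
product $\wt M=\{(m,A):\Psi(m)=\Hol(A)\}$,
\[
\begin{CD}
\wt M @>\wt\Psi>> \Lg^*\\
@VpVV @VV{\Hol}V\\
M @>\Psi>> G
\end{CD}
\]
with action $g\cdot(m,A)=(g(0)\cdot m,\,g\cdot A)$ and 2-form
\[
\wt\omega=p^*\omega-\wt\Psi^*\varpi .
\]
By (iii), $p$ is a principal $\Omega G$-bundle, $\wt\omega$ is closed and
invariant, and $\iota(\xi_{\wt M})\wt\omega+d\langle\wt\Psi,\xi\rangle=0$. The
Hamiltonian $LG$-spaces with proper moment map are exactly those obtained in
this way from compact $M$ \cite[Theorem 8.3]{AMM}.

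\begin{defn}
A \emph{pre-quantization} of $(\wt M,\wt\omega,\wt\Psi)$ is an
$\wh{LG}$-equivariant line bundle over $\wt M$, with invariant connection of
curvature $\wt\omega$, on which the central circle acts with weight one.
\end{defn}

\begin{thm}[Equivalence Theorem for Pre-quantization]\label{main}
Let $(M,\omega,\Psi)$ be a quasi-Hamiltonian $G$-space, with corresponding
Hamiltonian $LG$-space $(\wt M,\wt\omega,\wt\Psi)$. Then
\[
E\longmapsto \wt\Psi^*S\otimes(p^*E)^{-1}
\]
defines an equivalence from the category of pre-quantizations of $M$ to the
category of pre-quantizations of $\wt M$. In particular, it gives a one-to-one
correspondence between isomorphism classes, independent of the choice of $S$.
If $\g$ is equivariant, the same holds for $G$-equivariant pre-quantizations of
$M$.
\end{thm}

\begin{proof}
The gerbe $p^*\Psi^*\g=\wt\Psi^*\Hol^*\g$ has the quasi-line bundle
$\wt\Psi^*S$, with error 2-form $\wt\Psi^*\varpi$. The fibre $\Omega G$ of $p$
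is connected and simply connected. Proposition~\ref{descent}(b) and
Lemma~\ref{difference} therefore give equivalences
\[
\QLine(\Psi^*\g,\omega)\;\simeq\;\QLine(p^*\Psi^*\g,p^*\omega)
\;\simeq\;\Line(\wt M,\wt\omega),
\]
whose composite is the stated functor.

By (i) and (ii), Proposition~\ref{lifting} applies to $K=LG$, $X=\wt M$ and
$\Phi=(\wt\Psi,1)$. It says that every object of $\Line(\wt M,\wt\omega)$ is a
pre-quantization of $\wt M$ in exactly one way, and that every isomorphism is
equivariant. This proves the equivalence. The last two assertions follow from
the uniqueness in Lemma~\ref{poincare} and from Proposition~\ref{equivariant}.
\end{proof}

The proof shows that the definition of a pre-quantization of $\wt M$ is
unchanged if one omits the action, or if one requires Kostant's formula
\eqref{kostant} in addition. By the uniqueness of $S$ and of lifts, the
correspondence agrees with that of \cite{Sh} whenever the constructions there
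apply. Neither the compactness of $M$ nor the condition on $\ker\omega$ was
used.

\end{document}
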